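# A short proof of global boundedness for a chemotaxis model of multiple sclerosis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Desvillettes, Giunta, Morgan and Tang proved that a chemotaxis model of multiple sclerosis has a unique global bounded solution, with an eventual bound independent of the initial macrophage and cytokine densities. We give a short proof of their theorem. The mass identity and Duhamel's formula lead directly to an inequality $M\le CM^\theta$ for the supremum norm, and their condition on the exponents is exactly what allows $\theta<1$. As a complement, we extend their stability result up to the Turing threshold.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded connected open set of class $C^{2+\alpha}$, and put $Q_T=\Omega\times(0,T)$. We consider

$$
\begin{aligned}
m_t&=\Delta m+m-m^a-\chi\nabla\cdot(f(m)\nabla c),\\
c_t&=\varepsilon_0\Delta c-c+\delta d+\beta m,\\
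d_t&=g(m)(1-d),
\end{aligned}\tag{1}
$$

with $\partial_\nu m=\partial_\nu c=0$ on $\partial\Omega$. Here $a>1$ and $\chi,\varepsilon_0,\delta,\beta>0$. We assume that $f\in C^2([0,\infty))$, $f(0)=0$, $0\le g\in C^1([0,\infty))$, and that for some $\gamma,b\ge0$

$$
|f(y)|\le\gamma(1+y)^b,\qquad \max\Big\{b-1,\frac b2\Big\}<\frac a{n+2}.\tag{2}
$$

We call $\Omega,n,a,b,\gamma,\chi,\varepsilon_0,\delta,\beta$ the *parameters*. For $U=(m,c,d)$ write
$$\|U\|_X=\|m\|_{L^\infty(\Omega)}+\|c\|_{W^{1,\infty}(\Omega)}+\|d\|_{L^\infty(\Omega)}.$$
A *solution* on $[0,T]$ is a triple with $m,c,\nabla c,d\in L^\infty(Q_T)$ that satisfies the first two equations weakly (see (L2) below) and the third in integrated form. As usual, $W^{2,1}_q(Q_T)$ consists of the functions $v$ with $v,\nabla v,D^2v,v_t\in L^q(Q_T)$.

**Theorem 1.** *Let $m_0,d_0\in L^\infty(\Omega)$ and $c_0\in W^{1,\infty}(\Omega)$ be nonnegative.*

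**(a)** *System (1) has a unique global nonnegative solution $U$ with initial value $U_0=(m_0,c_0,d_0)$, and*
$$\sup_{t\ge0}\|U(t)\|_X\le C_0,\qquad \limsup_{t\to\infty}\|U(t)\|_X\le\widetilde C.$$
*The constant $C_0$ depends only on the parameters and $\|U_0\|_X$. The constant $\widetilde C$ depends only on the parameters and $\|d_0\|_\infty$.*

**(b)** *Let $m_0,c_0\in W^{2-2/q,q}(\Omega)$, where either $q=2$, or $q>n+2$ and $\partial_\nu m_0=\partial_\nu c_0=0$. Then $m,c\in W^{2,1}_q(Q_T)$ and $d_t,\ \nabla\cdot(f(m)\nabla c)\in L^q(Q_T)$ for every $T$.*

**(c)** *If $m_0,c_0,d_0\in C^2(\overline\Omega)$ and $\partial_\nu m_0=\partial_\nu c_0=0$, then $m_t,c_t,d_t,\Delta m,\Delta c$ and $\nabla\cdot(f(m)\nabla c)$ are continuous on $\overline\Omega\times[0,\infty)$.*

This contains the main theorem of Desvillettes, Giunta, Morgan and Tang [5, Theorem 1.1], which takes $m_0,c_0\in W^{2-2/q,q}(\Omega)\subset C^1(\overline\Omega)$ with $q>\max\{n+2,a\}$. We have made explicit two points that are implicit there.

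- The constants depend on $\chi$ and $\gamma$, as they do in the proof in [5].
- The compatibility condition in (b) is necessary, because for $q>n+2$ a function in $W^{2,1}_q$ has a gradient continuous up to $t=0$. Data that violate it are still covered by (a), and by (b) with $q=2$.

**Previous work.** The model is due to Lombardo et al. [11]. For their nonlinearities, global existence was proved by Desvillettes and Giunta [4] for $n=1$, and by Hu, Fu and Ai [8] in higher dimensions, with $\chi$ small when $n>3$.

The only proof of the general theorem that I know is the one in [5]. It uses a truncation and the Leray–Schauder theorem. The a priori estimates pass from $m\in L^a$ to an integral bound on $\nabla c$, then by a duality argument to $m\in L^p$ for all finite $p$, and then to $L^\infty$. Uniqueness needs a separate energy estimate. Uniformity in time needs a second pass through the estimates, with time cutoffs.

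For the two-component system without $d$, boundedness was proved by Horstmann and Winkler [7] for $b<2/n$ with no source. Logistic sources were treated by Cao [2], Zhang and Li [16] and Zheng [17], among others. The range $b<\max\{a-1,2/n\}$ of [17] is wider than (2). These proofs for logistic sources combine $L^p$ energy estimates with Gagliardo–Nirenberg inequalities or maximal regularity, and then pass from $L^p$ to $L^\infty$.

**What is new.** The contribution is the proof, and I claim no new range of exponents. A single estimate (Section 3) goes directly from the mass identity to $L^\infty$. It gives global existence, the uniform bound and the eventual bound together. Part (a) uses only the linear heat equation, Hölder's inequality and the contraction principle. It needs no dual problem, maximal regularity, compactness, time cutoff or iteration of exponents.

The proof also allows rougher data and drops the growth condition on $f'$ assumed in [5]. We include a proof of (c), which is stated without proof in the arXiv version of [5]. Section 6, on stability, is not needed for Theorem 1.

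Two devices are borrowed. Closing a sublinear inequality for a supremum is a familiar last step once an $L^p$ bound is known; see [1, Lemma 3.2]. Exponential weights in time appear in the maximal regularity arguments of [2, 15]. The observation here is that the weighted mass identity already supplies all the integrability that this last step needs.

## 2. The linear heat equation

Part (a) uses two standard facts. Let $S(t)$ be the Neumann heat semigroup on $\Omega$, with kernel $H_t(x,y)$. On $Q_t$ define the measure
$$d\mu_t(y,s)=e^{-(t-s)}\,dy\,ds.$$
Its total mass is at most $|\Omega|\min\{1,t\}$.

**(L1)** The kernel is nonnegative and symmetric, $\int_\Omega H_t(x,y)\,dy=1$, and
$$|\nabla H_t(x,y)|\le Ct^{-(n+1)/2}e^{-|x-y|^2/(Ct)}\qquad(t>0),$$
where $\nabla$ is either $\nabla_x$ or $\nabla_y$. See [6, Chapter VI] for bounded $t$; for large $t$ the bound follows from the spectral gap. It is stated for all $t>0$ in [14, Theorem 1.1].

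**(L2)** Let $\kappa>0$, $v_0\in L^2(\Omega)$, $F,J\in L^2(Q_T)$ and $B\in L^\infty(Q_T)$. The problem
$$
v_t-\kappa\Delta v+v+B\cdot\nabla v=F-\nabla\cdot J,\qquad(\kappa\nabla v-J)\cdot\nu=0,\qquad v(0)=v_0\tag{3}
$$
has a unique weak solution, with $v\in L^2(0,T;H^1)$ and $v_t\in L^2(0,T;(H^1)')$ [10, Chapter 3]. If $B=0$ and the data are bounded, it is given by Duhamel's formula
$$
v(x,t)=e^{-t}S(\kappa t)v_0(x)+\int\Big[H_{\kappa(t-s)}(x,y)F(y,s)+\nabla_yH_{\kappa(t-s)}(x,y)\cdot J(y,s)\Big]d\mu_t.\tag{4}
$$

**Lemma 2.** *For $p>n+2$ and $\kappa>0$ there is a constant $C$, independent of $x$ and $t$, such that*
$$
\int|\nabla H_{\kappa(t-s)}(x,y)|\,|F(y,s)|\,d\mu_t\le C\|F\|_{L^p(\mu_t)},\qquad\|\nabla S(t)v_0\|_\infty\le C\|v_0\|_{W^{1,\infty}}.\tag{5}
$$

*Proof.* The conjugate exponent of $p$ satisfies $(n+1)p'<n+2$. Hence (L1) gives
$$\int|\nabla H_{\kappa(t-s)}(x,y)|^{p'}d\mu_t\le C\int_0^\infty e^{-s}s^{(n-(n+1)p')/2}\,ds<\infty,$$
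and the first bound is Hölder's inequality. For the second, write
$$\nabla S(t)v_0(x)=\int_\Omega\nabla_xH_t(x,y)\,(v_0(y)-v_0(x))\,dy,$$
and use (L1) with $|v_0(y)-v_0(x)|\le C\|v_0\|_{W^{1,\infty}}|x-y|$. ∎

Put $h(y)=2y-y^a$. The first two equations of (1) have the form (3), with $B=0$ and
$$
(\kappa,F,J)=\big(1,\ h(m),\ \chi f(m)\nabla c\big)\ \text{ for }m,\qquad(\kappa,F,J)=\big(\varepsilon_0,\ \delta d+\beta m,\ 0\big)\ \text{ for }c.\tag{6}
$$
The third equation gives
$$
d=1-(1-d_0)\exp\Big(-\int_0^tg(m)\,ds\Big),\qquad\text{so}\qquad0\le d\le\max\{1,\|d_0\|_\infty\}.\tag{7}
$$

## 3. The estimate

By (2), we can fix $\sigma$ with $\max\{b-1,b/2\}<\sigma<a/(n+2)$. In particular $\sigma>0$. Put
$$p=a/\sigma>n+2,\qquad\theta_1=(1-\sigma)_+,\qquad\theta_2=(b-\sigma)_+.$$
Then
$$\theta:=\theta_1+\theta_2=\max\{0,\ 1-\sigma,\ b-\sigma,\ 1+b-2\sigma\}<1.$$

**Proposition 3.** *Every nonnegative solution on $[0,T]$ satisfies $\|U(t)\|_X\le C_0$. Every global nonnegative solution satisfies $\limsup_{t\to\infty}\|U(t)\|_X\le\widetilde C$. The constants are as in Theorem 1; in particular they do not depend on $T$.*

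*Proof.* In this proof $C$ depends only on the parameters and on the upper bound for $d$ in (7). Set
$$u=1+m,\qquad M=\sup_{t\le T}\|u(t)\|_\infty,\qquad N=1+\sup_{t\le T}\|\nabla c(t)\|_\infty,$$
$$E(t)=1+e^{-t}\big(\|m_0\|_\infty+\|c_0\|_{W^{1,\infty}}\big).$$

*The mass identity.* Since $a>1$, there is $k=k(a)$ such that $h(m)\le k-\frac12u^a$. Integrating the equation for $m$ over $\Omega$ gives $\frac d{dt}\int_\Omega m+\int_\Omega m=\int_\Omega h(m)$. Therefore
$$0\le\int_\Omega m(t)=e^{-t}\int_\Omega m_0+\int h(m)\,d\mu_t\le CE(t)-\frac12\int u^a\,d\mu_t.$$
Since $\sigma p=a$ and $E\ge1$, it follows that
$$\|u^\sigma\|_{L^p(\mu_t)}\le CE(t).\tag{8}$$

*Duhamel's formula.* As $1\le u\le M$, the sources in (6) satisfy
$$0\le\delta d+\beta m\le Cu\le CM^{\theta_1}u^\sigma,\qquad|f(m)\nabla c|\le\gamma NM^{\theta_2}u^\sigma,\qquad h(m)\le k.$$
Insert these bounds into (4), and use (5) and (8). An upper bound on $h(m)$ suffices, because $H\ge0$ and $m\ge0$. We obtain
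$$
1+\|\nabla c(t)\|_\infty\le CE(t)M^{\theta_1},\qquad\|u(t)\|_\infty\le CE(t)NM^{\theta_2},\qquad\|c(t)\|_\infty\le CE(t)M.\tag{9}
$$

*The uniform bound.* Taking suprema in (9) gives
$$N\le CE(0)M^{\theta_1},\qquad M\le CE(0)^2M^\theta.$$
Since $M$ is finite and $\theta<1$, we get $M\le(CE(0)^2)^{1/(1-\theta)}$. With (7) and (9), this proves the first assertion.

*The eventual bound.* For a global solution, define $M_\tau,N_\tau$ like $M,N$, but with suprema over $t\ge\tau$. They are finite by the first assertion, and decrease to limits $M_\infty,N_\infty$. Apply (9) to the solution restarted at time $\tau$. Let $t\to\infty$, so that the factor $E(t)$ tends to $1$, and then let $\tau\to\infty$. This gives
$$N_\infty\le CM_\infty^{\theta_1},\qquad M_\infty\le CN_\infty M_\infty^{\theta_2},\qquad\limsup_{t\to\infty}\|c(t)\|_\infty\le CM_\infty.$$
Hence $M_\infty^{1-\theta}\le C$, and all three quantities are bounded independently of $m_0$ and $c_0$. ∎

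## 4. Existence and uniqueness: proof of (a)

Extend $f,g,h$ to negative arguments by their values at $0$. The extensions are locally Lipschitz, $g\ge0$, and $f=h=0$ on $(-\infty,0]$.

Let $X_T$ be the Banach space of triples with $m,c,\nabla c,d\in L^\infty(Q_T)$. Define a map $\Phi$ on $X_T$ as follows. Its first two components are the right-hand sides of (4), with the sources (6) and initial values $m_0,c_0$. Its third component is $d_0+\int_0^tg(m)(1-d)\,ds$. By (L2), the fixed points of $\Phi$ are exactly the solutions of the extended system.

By (5), the terms of $\Phi$ containing the initial data have norm at most $R_0=C\|U_0\|_X$. On each ball of $X_T$, the sources are bounded and Lipschitz as maps into $L^\infty(Q_T)$. For $T\le1$, the integral operators map $L^\infty(Q_T)$ into $X_T$ with norm at most $CT^{1/p}$, by (5) and $\mu_t(Q_t)\le|\Omega|T$.

Thus, for each $R\ge R_0+1$, the map $\Phi$ is a contraction of the closed ball of radius $R$ once $T\le T(R)$. This gives a solution for a time controlled by $\|U_0\|_X$. It also gives uniqueness, since any two solutions lie in a common ball and therefore agree on successive intervals of a fixed length.

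Test the equation for $m$ with $\min\{m,0\}$. Both $h(m)$ and $f(m)$ vanish where $m<0$, so $\frac d{dt}\|\min\{m,0\}\|_2^2\le0$. Hence $m\ge0$. Then $d\ge0$ by (7), and $c\ge0$ by (4). So we have a nonnegative solution of (1).

By Proposition 3, $\|U(t)\|_X\le C_0$ as long as the solution exists. It can therefore be continued indefinitely by steps of a fixed length, and Proposition 3 gives both bounds in (a). ∎

## 5. Regularity: proof of (b) and (c)

The solution is now known to be bounded, and the rest is linear theory. We use two more standard facts.

**(L3)** In (3), let $J=0$, $F\in L^q(Q_T)$ and $v_0\in W^{2-2/q,q}(\Omega)$, where either $q=2$, or $q>3$ and $\partial_\nu v_0=0$. Then $v\in W^{2,1}_q(Q_T)$ and $\partial_\nu v=0$ [3, Theorem 2.1]. For $q>n+2$, functions in $W^{2,1}_q(Q_T)$ and their spatial gradients are Hölder continuous on $\overline{Q_T}$ [9, Lemma II.3.3].

**(L4)** The Neumann operator $A=\kappa\Delta-1$ generates a strongly continuous analytic semigroup on $Z=C(\overline\Omega)$, so $\|Ae^{tA}\|\le C/t$. Its domain contains every $v\in C^2(\overline\Omega)$ with $\partial_\nu v=0$ [12, §3.1.5]. If $G:[0,T]\to Z$ is Hölder continuous and $G(0)=0$, then $A\int_0^te^{(t-s)A}G(s)\,ds$ is Hölder continuous on $[0,T]$ [13, Theorem 4.3.5].

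By (7) and the embedding in (L3), the strong solutions of [5] are solutions in our sense. Our uniqueness statement therefore includes theirs.

*Proof of (b).* The functions $d_t$ and $\delta d+\beta m$ are bounded. So (L3) gives $c\in W^{2,1}_q(Q_T)$ and $\partial_\nu c=0$. For almost every $t$, both $f(m)$ and $\nabla c$ lie in $H^1\cap L^\infty$. Their product has zero normal trace, and
$$\nabla\cdot(f(m)\nabla c)=f'(m)\nabla c\cdot\nabla m+f(m)\Delta c.\tag{10}$$
Hence $m$ is the weak solution of (3) with $\kappa=1$ and
$$B=\chi f'(m)\nabla c\in L^\infty,\qquad F=h(m)-\chi f(m)\Delta c\in L^q,\qquad J=0.$$
By (L3), $m\in W^{2,1}_q(Q_T)$, and then (10) lies in $L^q(Q_T)$. ∎

*Proof of (c).* By (b) and (L3), the functions $m,c,\nabla m,\nabla c$ are Hölder continuous on $\overline{Q_T}$. By (7), $d$ and $d_t$ are continuous there.

Because the data are only $C^2$, we use a standard weighted Hölder condition at $t=0$ (compare [12, §4.3]). Call $F\in C([0,T];Z)$ *admissible* if, for some $\eta\in(0,1)$,
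$$\|F(t)-F(s)\|_Z\le C\Big(\frac{t-s}s\Big)^\eta\qquad(0<s<t\le T).$$
Since $F$ is bounded, $\eta$ may be decreased. Thus sums and products of admissible functions are admissible. Hölder functions are admissible. So is $e^{tA}z$ for $z\in Z$, because $\|e^{tA}-e^{sA}\|\le C\log(t/s)$.

First take $A=\varepsilon_0\Delta-1$ and $F=\delta d+\beta m$, which is Hölder continuous in time. Then
$$Ac(t)=e^{tA}\big(Ac_0+F(0)\big)-F(0)+A\int_0^te^{(t-s)A}\big(F(s)-F(0)\big)\,ds$$
is admissible by (L4). Hence $\Delta c$ and (10) are admissible, and in particular continuous.

Now take $A=\Delta-1$ and the admissible source $F=h(m)-\chi\nabla\cdot(f(m)\nabla c)$. Duhamel's formula, with $s=t\rho$, gives
$$Am(t)=e^{tA}Am_0+(e^{tA}-I)F(t)+\int_0^1tAe^{t(1-\rho)A}\big(F(t\rho)-F(t)\big)\,d\rho.$$
The norm of the integrand is at most
$$C(1-\rho)^{-1}\|F(t\rho)-F(t)\|_Z\le C(1-\rho)^{\eta-1}\rho^{-\eta}.$$
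This is integrable, which justifies the formula because $A$ is closed. For fixed $\rho\in(0,1)$, the integrand is continuous in $t>0$ and tends to $0$ as $t\to0$. By dominated convergence, $Am\in C([0,T];Z)$. So $\Delta m$ is continuous, and (1) gives the continuity of $m_t$ and $c_t$. ∎

This completes the proof of Theorem 1.

## 6. Complement: stability up to the Turing threshold

Let $\bar U=(1,\beta+\delta,1)$. Let $\lambda_j$ be the Neumann eigenvalues of $-\Delta$, and put
$$P_j=(\lambda_j+a-1)(\varepsilon_0\lambda_j+1),\qquad\xi=\chi f(1).$$

**Theorem 4.** *Assume also that $f(1)>0$, $g(1)>0$ and $\xi\beta\lambda_j<P_j$ for all $j$. For every $R>0$ there are $\epsilon,C,\varrho>0$ with the following property. If $U_0\ge0$, $\|U_0\|_X\le R$ and $\|U_0-\bar U\|_{L^2}\le\epsilon$, then $\|U(t)-\bar U\|_X\le Ce^{-\varrho t}$ for all $t\ge0$.*

Theorem 1.2 of [5] assumes $\xi\beta<4\sqrt{\varepsilon_0(a-1)}$, which implies our hypothesis by the AM–GM inequality. Our hypothesis is the linear stability condition $\chi<\chi_c$, which [5, Remark 1.2] expects to be sufficient. Our $\epsilon$ depends on $R$. The threshold in the proof in [5] likewise depends on uniform bounds for the solution, although the statement there does not display this. We follow the energy method of [5], but let the weight depend on the mode.

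*Proof.* Write $(\tilde m,\tilde c,\tilde d)=U-\bar U$. By Theorem 1, these functions and $\nabla\tilde c$ are bounded in terms of $R$. Constants may now depend on $R,f,g$. We have
$$
\begin{aligned}
\tilde m_t&=\Delta\tilde m-(a-1)\tilde m-\xi\Delta\tilde c+r-\nabla\cdot J,\\
\tilde c_t&=\varepsilon_0\Delta\tilde c-\tilde c+\beta\tilde m+\delta\tilde d,\qquad\tilde d_t=-g(m)\tilde d,
\end{aligned}
$$
where $|r|\le C\tilde m^2$ and $|J|\le C|\tilde m||\nabla\tilde c|$.

Consider the quadratic forms
$$q_j(x,y)=(\lambda_j+a-1)x^2-(\xi\lambda_j+\beta w_j)xy+w_j(\varepsilon_0\lambda_j+1)y^2.$$
For $w_j=P_j/\beta^2$, the form $q_j$ is positive definite, because $(\xi\beta\lambda_j+P_j)^2<4P_j^2$. For $w_j=\xi^2/\varepsilon_0$, the forms $q_j/\lambda_j$ converge to the positive definite form $x^2-\xi xy+\xi^2y^2$. Use the second choice for large $j$, and the first for the finitely many others. Then
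$$C^{-1}\le w_j\le C,\qquad q_j(x,y)\ge C^{-1}(1+\lambda_j)(x^2+y^2).$$

Let $x_j,y_j$ be the coefficients of $\tilde m,\tilde c$ in an orthonormal eigenbasis, and set
$$V=\frac12\sum_j(x_j^2+w_jy_j^2)+\frac\Lambda2\|\tilde d\|_2^2,\qquad D=\|\tilde m\|_{H^1}^2+\|\tilde c\|_{H^1}^2+\|\tilde d\|_2^2.$$
The linear terms contribute at most
$$-\sum_jq_j(x_j,y_j)+C\|\tilde c\|_2\|\tilde d\|_2-\Lambda g(1)\|\tilde d\|_2^2$$
to $V'$. Fixing $\Lambda$ large, we obtain $\omega>0$ such that
$$V'\le-3\omega D+C\int_\Omega|\tilde m|\big(\tilde m^2+\tilde d^2+|\nabla\tilde m||\nabla\tilde c|\big).$$

Fix $\eta>0$ so small that the set $\{|\tilde m|\le\eta\}$ contributes at most $\omega D$ to the last term. On its complement $Y$, the integrand is at most $C(1+|\nabla\tilde m|)$, so $Y$ contributes at most $\omega D+C|Y|$. The Chebyshev, Hölder and Sobolev inequalities give
$$|Y|\le C\int_\Omega|\tilde m|^{2+1/n}\le C\|\tilde m\|_{4n/(2n-1)}^2\|\tilde m\|_2^{1/n}\le CDV^{1/(2n)}.$$
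Thus $V'\le-(\omega-CV^{1/(2n)})D$. Since $D\ge V/C$, the function $V$ decays exponentially if $\epsilon$ is small. Being bounded, $\tilde m$ and $\tilde d$ then decay exponentially in $L^p(\Omega)$, and hence in $L^p(\mu_t)$.

The function $x\mapsto\int H_{\kappa(t-s)}(x,y)F\,d\mu_t$ has integral $\int F\,d\mu_t$ over $\Omega$, and (5) bounds its gradient. Its $W^{1,\infty}$ norm is therefore at most $C\|F\|_{L^p(\mu_t)}$. So (4) gives exponential decay of $\|\tilde c\|_{W^{1,\infty}}$.

Next apply (4) and (5) to $\tilde m$, with source $h(m)-h(1)$ and flux $\chi f(m)\nabla\tilde c$. This gives exponential decay of $\|\tilde m\|_\infty$. Finally, $g(m)\ge g(1)/2$ for large $t$, so $\|\tilde d\|_\infty$ also decays exponentially. ∎
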